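# HYDRODYNAMIC AND THERMODYNAMIC SPIN STIFFNESS IN THE HALF-FILLED HUBBARD MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the half-filled Hubbard model with Néel order, at any repulsion and temperature, we prove that the hydrodynamic spin stiffness exists if and only if the thermodynamic one does, and that the two are then equal. Without assuming existence, we show that they agree on all but a vanishing fraction of the large length scales, and that the transverse susceptibility is that of a single Goldstone mode. Throughout, the symmetry-breaking field vanishes with the square of the wave number.

Short title: Equality of the two spin stiffnesses

## 1 Introduction

An ordered antiferromagnet resists slow rotations of its order parameter, and this resistance can be measured in two ways. A spiral of pitch $q$ costs a free energy $\frac12\rho q^2$ per site [1]. A weak transverse field of wave number $k$ meets a susceptibility $m^2/\rho k^2$, where $m$ is the staggered magnetization. The second coefficient is the one that enters the spin-wave velocity [2]. For a superfluid, the equality of the two coefficients is the Josephson relation [3].

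Van Leeuwen, du Croo de Jongh and Denteneer [4] derived this equality for the Hubbard model. They suppose that the response to a field is a rigid local rotation of the order parameter, and that the free energy can be expanded in the gradient of the angle. Later work produced Ward identities that link the susceptibility to a gauge kernel [5]. These are exact at fixed field, but the passage to zero field still uses the expected form of the Goldstone pole. The classical rigorous results are one-sided: the Bogoliubov inequality and, for reflection-positive models, the infrared bound [6]. Néel order itself was established only recently, by Mishra and Senthilkumar [7]. Their theorems hold at strong coupling, in the ground state for $d\ge2$ (using [8] for $d=2$) and at low temperature for $d\ge4$. We know of no proof of the equality for the Hubbard model.

Symmetry alone cannot supply one. Two uncoupled antiferromagnets have twist stiffness $\rho_1+\rho_2$, while their susceptibility in a staggered field $h$ is $\sum_i m_i^2/(\rho_ik^2+m_ih)$. All Ward identities hold, yet the equality fails unless $\rho_1/m_1=\rho_2/m_2$. A proof must therefore show that only one Goldstone mode responds. It must also connect an infinitesimal response with a spiral that makes infinitely many full turns.

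We carry out both steps, assuming only $m>0$. The main tools are the positivity of the auxiliary-field representation and a Lee–Yang property. Lee–Yang theorems for this model are due to Rayudu, Misawa, Zhao and Takahashi [9], and a related stability argument appears in [7]. We prove the version we need.

Section 2 gives the definitions, the theorem and the tools. Section 3 determines the form of the susceptibility. Section 4 constructs the free energy of a slowly varying order parameter, and section 5 evaluates it. Section 6 treats the response to a gauge field, and section 7 lists what remains open. Two proofs are placed in appendices.

## 2 Preliminaries

### 2.1 The Hubbard model

We use a periodic $d$-dimensional cubic lattice of side $L$, with $V=L^d$ sites, unit hopping and $U>0$:

$$\mathcal H=\mathcal K+U\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12),\qquad \mathcal K=-\sum_{|j-l|=1}\sum_\sigma c^\dagger_{j\sigma}c_{l\sigma}.\tag{2.1}$$

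Traces run over the whole Fock space, so the band is half filled. The staggered spin is $\mathbf N_j=(-1)^j\mathbf s_j$, and $N^\pm_j=N^x_j\pm iN^y_j$. For a real or complex field $\mathbf b$ put

$$\mathcal H[\mathbf b]=\mathcal H-\sum_j\mathbf b_j\cdot\mathbf N_j,\qquad Z[\mathbf b]=\operatorname{tr}e^{-\beta\mathcal H[\mathbf b]},\qquad p[\mathbf b]=\lim_{L\to\infty}\frac1{\beta V}\ln\frac{Z[\mathbf b]}{Z[0]}.\tag{2.2}$$

We call $p$ the pressure and write $\langle\cdot\rangle$ for averages with weight $e^{-\beta\mathcal H[\mathbf b]}$. At positive temperature $\beta$ is fixed. For zero temperature we take $\beta=L$. Wave vectors point along the first axis, with coordinate $j_1$. Wave numbers are rational multiples of $2\pi$ and $L$ runs through the factorials, so every period eventually divides $L$.

The spontaneous magnetization is $m=\lim_{h\downarrow0}p[h\hat x]/h$. It is positive whenever there is long-range order [10], in particular in the regimes covered by [7].

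The model is invariant under spin rotations. Time reversal gives $p[-\mathbf b]=p[\mathbf b]$ for real fields. A unit translation combined with a rotation by $\pi$ about $\hat z$ is a symmetry that simply translates $N^x$ and $N^y$.

### 2.2 The two stiffnesses

In the uniform field $h\hat x$, $h>0$, let

$$m_h=\langle N^x_j\rangle,\qquad G_h(j)=\frac{\partial\langle N_j^y\rangle}{\partial b_0^y},\qquad \chi(k,h)=\sum_jG_h(j)\cos kj_1 .$$

The limit $L\to\infty$ of $m_h$ and $\chi$ exists by section 2.3. Convexity gives $m_h\downarrow m$, and rotation invariance gives $\chi(0,h)=m_h/h$. We define the *hydrodynamic* stiffness at wave number $k$ by

$$\chi(k,h)=\frac{m_h^2}{\rho(k,h)k^2+m_hh},\qquad \rho_{\rm hy}(k)=\rho(k,k^2).\tag{2.3}$$

Let $\mathbf e(r)=(0,\cos r,\sin r)$. The least free-energy cost per site of giving $\mathbf N_j$ a mean projection $m'$ on the spiral $\mathbf e(qj_1)$ is a Legendre transform. It defines the *thermodynamic* stiffness, with a tolerance $0<\eta<m$ on the amplitude:

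$$F(q,m')=\sup_{h\ge0}\big(m'h-p[h\,\mathbf e(qj_1)]\big),\qquad \rho_{\rm th}(q,\eta)=\frac{2F(q,m-\eta)}{q^2}.\tag{2.4}$$

**Theorem.** *Suppose $m>0$, in any dimension, for any $U>0$ and at any temperature including zero.*

*(a) As $k\to0$, uniformly for $h/k^2$ in compact subsets of $(0,\infty)$,*

$$\chi(k,h)=\frac{m^2\,(1+o(1))}{\rho_{\rm hy}(k)k^2+mh}.\tag{2.5}$$

*For every $\gamma>0$ and all sufficiently small $k$, we have $k^\gamma\le\rho_{\rm hy}(k)\le\frac12$.*

*(b) For every number $\rho$,*

$$\lim_{k\to0}\rho_{\rm hy}(k)=\rho\quad\Longleftrightarrow\quad\lim_{\eta\downarrow0}\limsup_{q\to0}|\rho_{\rm th}(q,\eta)-\rho|=0.\tag{2.6}$$

*(c) Whether or not these limits exist, every sequence $k_i=2^{-i}k_0$ satisfies*

$$\lim_{\eta\downarrow0}\limsup_{M\to\infty}\frac1M\sum_{i=1}^M|\rho_{\rm th}(k_i,\eta)-\rho_{\rm hy}(k_i)|=0.\tag{2.7}$$

### 2.3 Averages in complex fields

Let $\mathcal D$ be the convex set of fields with

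$$\operatorname{Re}b_j^x>\big|(\operatorname{Im}b_j^y,\operatorname{Im}b_j^z)\big|\quad\text{for all }j.\tag{2.8}$$

This is the Lee–Yang domain known from Heisenberg models [11]. The following lemma is proved in Appendix A.

**Lemma 1.** *(i) In $\mathcal D$ we have $Z\ne0$, and $\langle\mathbf N_j\rangle$ satisfies (2.8) with $\ge$ in place of $>$. The same holds for every rotated copy of $\mathcal D$.*

*(ii) If $\mathbf b_j=h(1,\zeta_j,0)$ with $|\zeta_j|\le\frac12$, then $|\langle N_j^\pm\rangle|\le\frac32$.*

*(iii) If in addition all $\zeta_j$ are imaginary, then $\langle N_j^\pm\rangle$ is real, and both $\langle N_j^+N_l^-\rangle$ and $\langle N_l^-N_j^+\rangle$ are at least $\langle N_j^+\rangle\langle N_l^-\rangle$.*

Thus $\ln Z$ is analytic in $\mathcal D$. Its real part is bounded above by means of the inequality [12]

$$|\operatorname{tr}e^X|\le\operatorname{tr}e^{(X+X^\dagger)/2}.\tag{2.9}$$

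We use Vitali's theorem in the following form. If analytic functions on a connected domain have real parts locally bounded above, uniformly, and converge on an open set of real points, then they converge locally uniformly with all derivatives. In particular $p$ extends to periodic fields in $\mathcal D$, and its derivatives commute with $L\to\infty$.

Next we compare derivatives at different fields. Put

$$\Psi(v)=\ln Z[h(1+v^x,v^y,iv^z)].\tag{2.10}$$

Call a real vector field $w$ *positive* if $w_j^z\ge|(w_j^x,w_j^y)|$ for all $j$.

**Lemma 2.** *Let $v$ be real with $|v_j|\le\frac14$. Let $w,w'$ be positive, with $|w'_j|\le2$. Then*

$$|\partial_w\partial_{w'}^2\Psi(v)|\le-32\,\partial_w\partial_{w'}\Psi(v).\tag{2.11}$$

*Proof.* For $|\zeta|\le\frac18$ the field belonging to $v+\zeta w'$ lies in $\mathcal D$, so $f(\zeta)=-\partial_w\Psi(v+\zeta w')$ is analytic there. For $\operatorname{Im}\zeta\ge0$ this field also lies in the closure of the copy of $\mathcal D$ with axis $-\hat z$. Lemma 1(i) and continuity give

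$$-\operatorname{Re}\langle N_j^z\rangle\ge\big|(\operatorname{Im}\langle N_j^x\rangle,\operatorname{Im}\langle N_j^y\rangle)\big|,$$

and hence $\operatorname{Im}f\ge0$. The axis $+\hat z$ gives $\operatorname{Im}f\le0$ for $\operatorname{Im}\zeta\le0$. So the Taylor coefficients $f_n$ are real, and

$$8^{-n}f_n=\frac2\pi\int_0^\pi\operatorname{Im}f(e^{i\theta}/8)\sin n\theta\,d\theta .$$

Since $|\sin2\theta|\le2\sin\theta$, we get $|f_2|\le16f_1$, which is (2.11). This last step is Rogosinski's [13]. ∎

In particular $-\partial_w\partial_{w'}\Psi\ge0$. Taking $v=0$, and $w,w'$ equal to $\hat z$ on single sites, gives $G_h(j)\ge0$, as is also shown in [7].

### 2.4 The length of the order parameter

For even $\ell$, place cubes $B$ of side $\ell$ on a grid of period $\ell+4$. Let $\mathbf N_B$ be the mean of $\mathbf N_j$ over $B$, and put $\mathcal W=(\ell+4)^d\sum_B\mathbf N_B^2$. Let $P_\ell(\xi)$ be the pressure of $\mathcal H-\xi\mathcal W$, normalized as in (2.2), and let $\mu_\ell$ be its right derivative at $\xi=0$.

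**Lemma 3.** $\limsup_{\ell\to\infty}\mu_\ell\le m^2$.

*Proof.* We use standard facts about periodic states of lattice fermions [14]. Equilibrium states minimize the free-energy density, or the energy density at zero temperature. Those of a given period form a compact convex set, and almost all their ergodic components are equilibrium states. A one-sided derivative of the pressure is attained in an equilibrium state.

Hence $\mu_\ell=\omega_\ell(\mathbf N_B^2)$ for some equilibrium state $\omega_\ell$. Let $\bar\omega_\ell$ be its average over translations, and let $B'$ be a fixed cube. Up to $O(1/\ell)$ in norm, $\mathbf N_B$ is the mean of $\mathbf N_{B'+j}$ over a period cell. Operator convexity of the square gives $\mu_\ell\le\bar\omega_\ell(\mathbf N_{B'}^2)+O(1/\ell)$.

Passing to a subsequence, we find one equilibrium state $\omega$ with $\limsup\mu_\ell\le\omega(\mathbf N_{B'}^2)$ for all $B'$. Decompose $\omega$ into states ergodic under $2\mathbb Z^d$. In each component the mean of $\mathbf N_{B'}^2$ tends to $|\mathbf M|^2$ as $B'$ grows, where $\mathbf M$ is the staggered magnetization of that component. The variational principle gives $p[h\hat x]\ge h|\mathbf M|$, so $|\mathbf M|\le m$. ∎

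Now let $\mathbf n_j$ be real unit vectors that differ by $O(q)$ on neighbouring sites, except possibly across one hyperplane. Since $\mathbf n\cdot\mathbf N_B\le m/2+\mathbf N_B^2/2m$ for a unit vector $\mathbf n$,

$$\sum_j\mathbf n_j\cdot\mathbf N_j\le V\Big(\frac m2+\frac C\ell+C\ell q\Big)+\frac{\mathcal W}{2m}.$$

Letting $q\to0$ and then $\ell\to\infty$, we obtain for fixed $\lambda>0$

$$p[\lambda q^2\mathbf n]\le(m\lambda+o(1))\,q^2.\tag{2.12}$$

For a non-periodic field the left side means an upper limit in $L$.

The next bound is the one that excludes a second Goldstone mode.

**Lemma 4.** *Let $\mathbf b_j=h(1,\zeta_j,0)$ with $|\zeta_j|\le\frac12$, the $\zeta_j$ being all real or all imaginary. With $\operatorname{av}_B$ the mean over the grid,*

$$\limsup_{h\downarrow0}\limsup_{L\to\infty}\sup_\zeta\operatorname{av}_B\langle N_B^+\rangle\langle N_B^-\rangle\le\mu_\ell.\tag{2.13}$$

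For real $\zeta_j$ the proof is short. The product is at most $\langle\mathbf N_B^2\rangle$. The Peierls–Bogoliubov inequality gives $\xi\operatorname{av}_B\langle\mathbf N_B^2\rangle\le P_\ell(\xi)+Ch$ in the limit of large $L$. Now let $h\to0$ and then $\xi\to0$.

For imaginary $\zeta_j$ the hamiltonian is not hermitian and this argument fails. Appendix B treats that case, using $U>0$ and the connectedness of the lattice.

## 3 Spin stiffness and the transverse susceptibility

Apply the field $h(1,\zeta\cos kj_1,0)$ with $0<k<\pi$. Let $D(\zeta)$ be the mean of

$$\langle N_B^+\rangle\langle N_B^-\rangle=\langle N_B^x\rangle^2+\langle N_B^y\rangle^2$$

over all positions of the cube. This function is even and analytic, and by Lemma 1(ii) it is bounded by $9/4$ for $|\zeta|\le\frac12$.

To first order $\langle N_j^y\rangle=\zeta h\chi\cos kj_1$. To second order the lattice mean of $\langle N_j^x\rangle$ is $m_h+\frac14\zeta^2h^2\partial_h\chi$. Therefore, for $|\zeta|\le\frac14$,

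$$D(\zeta)=m_h^2+\tfrac12\zeta^2h^2\big(m_h\partial_h\chi+S_\ell(k)\chi^2\big)+O(\zeta^4),\qquad S_\ell(k)=\Big|\frac1\ell\sum_{n=1}^\ell e^{ikn}\Big|^2,\tag{3.1}$$

with an absolute constant in the remainder.

Apply Lemma 4 to every translate of the grid, once with $\zeta=t$ and once with $\zeta=it$. The second term in (3.1) has opposite signs in the two cases. Since $m_h\ge m$,

$$\limsup_{h\downarrow0}\sup_k\,h^2\big|m_h\partial_h\chi+S_\ell(k)\chi^2\big|\le\frac{2(\mu_\ell-m^2)}{t^2}+Ct^2.\tag{3.2}$$

By Lemma 3 the right side can be made arbitrarily small, by choosing first $t$ small and then $\ell$ large.

We have $0\le h\chi\le m_h$, and $S_\ell(k)\to1$ as $k\to0$. So $z=h\chi/m$ satisfies

$$h\,\partial_hz=z-z^2+o(1)\qquad(k,h\to0).\tag{3.3}$$

Put $y=1-h\chi/m_h=1-z+o(1)$. Integrating (3.3) over a bounded range of $\ln h$ gives

$$y(k,h/\theta)=\frac{\theta\,y(k,h)}{1+(\theta-1)\,y(k,h)}+o(1)\qquad(k,h\to0),\tag{3.4}$$

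uniformly for $\theta$ in compact subsets of $(0,\infty)$.

The Bogoliubov inequality with generator $\sum_je^{ikj_1}s_j^z$, in the form given in section 7 of [4], reads $\chi\ge m_h^2/(\frac12k^2+m_hh)$. Here we used that the hopping term of one bond has norm 2. Together with $G_h\ge0$, it gives $0\le\rho(k,h)\le\frac12$.

By (2.3), $\rho(k,\lambda k^2)=m_h\lambda y/(1-y)$. So $y$ stays away from 1 when $\lambda$ stays away from 0, and (3.4) yields

$$\rho(k,\lambda k^2)=\rho_{\rm hy}(k)+o(1),\tag{3.5}$$

locally uniformly in $\lambda$. This proves (2.5).

To compare different wave numbers we use

$$\Pi(k,h)=m_hh\,y=h^2\sum_jG_h(j)(1-\cos kj_1)=\frac{m_hh\,\rho(k,h)k^2}{m_hh+\rho(k,h)k^2}.\tag{3.6}$$

For every positive integer $M$,

$$0\le M^2(1-\cos t)-(1-\cos Mt)\le C_M\big[4(1-\cos t)-(1-\cos2t)\big],\tag{3.7}$$

because the last bracket equals $2(1-\cos t)^2$. Sum (3.7) against $G_h\ge0$ with $h=\lambda k^2$, use (3.5), and take $\lambda$ large. With a new constant $C_M$, this gives

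$$-o(1)\le\rho_{\rm hy}(k)-\rho_{\rm hy}(Mk)\le C_M\big[\rho_{\rm hy}(k)-\rho_{\rm hy}(2k)\big]+o(1).\tag{3.8}$$

It remains to prove the lower bound in (a). Fix $0<\gamma<1$, put $\theta=2^{2+\gamma}$, and choose $y_0\in(0,1)$ with $4+(\theta-1)y_0<\theta$. By (3.7), $y(Mk,h)\le M^2y(k,h)$. Combining the case $M=2$ with (3.4), we find $\delta>0$ such that

$$y(2k,h)\ge y_0\ \Longrightarrow\ y(k,h/\theta)\ge y_0\qquad(k,h\le\delta).\tag{3.9}$$

On $\delta/2\le k\le\delta$ we have $S_\ell(k)\to0$ uniformly as $\ell\to\infty$. There (3.2) gives $h^2\partial_h\chi\to0$ as $h\to0$. Integration gives $h\chi\to0$, so $y\to1$ uniformly on this interval.

Iterating (3.9) now shows that $y(k,h)\ge y_0$ whenever $k\le\delta$ and $h\le ck^{2+\gamma}$, for some $c>0$. For small $k$ and $M=\lceil k^{-\gamma/2}\rceil$, the pair $(Mk,k^2)$ meets these conditions. Hence

$$\rho_{\rm hy}(k)\ge m\,y(k,k^2)\ge my_0/M^2 .$$

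Since $\gamma$ is arbitrary, part (a) follows.

## 4 Spin stiffness and a slowly varying order parameter

A *profile* is a continuous vector function of $r$ with period $4\pi$. A bar denotes the mean over a period. Take any sequence $q\to0$. The functionals $q^{-2}p[q^2\mathbf u(qj_1)]$ are Lipschitz in the real profile $\mathbf u$, with constant $\frac12$ in the supremum norm. Along a subsequence, therefore,

$$\Phi[\mathbf u]=\lim q^{-2}p[q^2\mathbf u(qj_1)]\tag{4.1}$$

exists for all real profiles. By (2.9) and Vitali's theorem the limit also exists for profiles with values in $\mathcal D$, together with derivatives.

For a Lipschitz profile with $\mathbf n\cdot\mathbf n=1$, define

$$E_\lambda[\mathbf n]=m\lambda-\Phi[\lambda\mathbf n],\qquad E[\mathbf n]=\lim_{\lambda\to\infty}E_\lambda[\mathbf n].\tag{4.2}$$

For real $\mathbf n$, $E_\lambda$ is concave in $\lambda$ and nonnegative by (2.12). It is therefore nondecreasing in $\lambda$. It vanishes for constant $\mathbf n$.

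As in [4], we move the twist into the hopping. Let $g(r)\in SL(2,\mathbb C)$ be Lipschitz, and act with $g_j=g(qj_1)$ on the spin index at site $j$. This similarity transformation leaves the interaction unchanged and replaces $\mathbf b_j\cdot\vec\sigma$ by $g_j^{-1}(\mathbf b_j\cdot\vec\sigma)g_j$. A bond along the first axis acquires a matrix $g_j^{-1}g_l=e^{i\mathbf a\cdot\vec\sigma}$. Here $\mathbf a=O(q)$, and the lattice mean of $|\mathbf a|^2$ is at most $Cq^2\,\overline{\|g'\|^2}$, with $C$ depending only on $\sup\|g\|$. For $\operatorname{Re}n^x\ge0$, the matrix

$$g(\mathbf n)=\frac{1+(\mathbf n\cdot\vec\sigma)\sigma^x}{\sqrt{2(1+n^x)}}\tag{4.3}$$

has determinant 1 and satisfies $g\sigma^xg^{-1}=\mathbf n\cdot\vec\sigma$.

Conversely, any real $\mathbf a=O(q)$ that depends only on $j_1$ can be removed by local rotations, up to a surface term. So the bound (2.12) also holds in the presence of such hopping matrices.

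**Lemma 5.** *If a periodic Lipschitz $g(r)\in SU(2)$ rotates the real unit profile $\mathbf n$ into $\tilde{\mathbf n}$, then*

$$\big|E_\lambda[\tilde{\mathbf n}]^{1/2}-E_\lambda[\mathbf n]^{1/2}\big|\le C\,\big(\overline{\|g'\|^2}\big)^{1/2},\tag{4.4}$$

*with $C$ independent of $\lambda$.*

*Proof.* Keep the field $\lambda q^2\mathbf n$ and give the bonds the matrices $e^{is\mathbf a\cdot\vec\sigma}$. At $s=1$ this system is equivalent to the one with profile $\tilde{\mathbf n}$.

By the Peierls–Bogoliubov inequality, its pressure divided by $q^2$ is at least the value at $s=0$ minus $sI+s^2R$. Here $I$ is a real number independent of $s$, and $R=C\,\overline{\|g'\|^2}$. Applying (2.12) at $s=\pm s_0$ gives $s_0|I|\le E_\lambda[\mathbf n]+s_0^2R+o(1)$. At $s=1$ we conclude that

$$E_\lambda[\tilde{\mathbf n}]\le(1+1/s_0)E_\lambda[\mathbf n]+(1+s_0)R .$$

Optimize over $s_0$, and then interchange the two profiles. ∎

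With (4.3), this shows that $E$ is finite on real profiles with $n^x\ge0$. On these it is continuous under uniform convergence accompanied by $L^2$ convergence of the derivatives.

**Lemma 6.** *Let $\mathbf n_\zeta$ be Lipschitz profiles in $\mathcal D$ with $\mathbf n_\zeta\cdot\mathbf n_\zeta=1$. Suppose they depend analytically on $\zeta$ in a connected domain that meets the real axis, and are real for real $\zeta$. Then*

$$\operatorname{Re}E_\lambda[\mathbf n_\zeta]\ge-C\,\overline{|\mathbf n_\zeta'|^2},\tag{4.5}$$

*with $C$ depending only on $\sup|\mathbf n_\zeta|$. Moreover $E_\lambda[\mathbf n_\zeta]$ converges locally uniformly to an analytic function $E[\mathbf n_\zeta]$.*

*Proof.* The transformation (4.3) turns the field into $\lambda q^2\hat x$. The hermitian part of the new hopping term has matrices $e^{i(\operatorname{Re}\mathbf a)\cdot\vec\sigma}+O(|\mathbf a|^2)$. Now (2.9) and (2.12) give (4.5). Convergence follows from Vitali's theorem. ∎

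The functional $E$ contains the thermodynamic stiffness. Put $h=\lambda q^2$ in (2.4) and divide by $q^2$. The expression to be maximized is concave in $\lambda$, vanishes at $\lambda=0$, and tends locally uniformly to $E_\lambda[\mathbf e]-\eta\lambda$. This limit is negative for large $\lambda$, so the maximizers stay bounded. Along our subsequence, therefore,

$$\lim\rho_{\rm th}(q,\eta)=2\sup_\lambda\big(E_\lambda[\mathbf e]-\eta\lambda\big)\ \uparrow\ 2E[\mathbf e]\qquad(\eta\downarrow0).\tag{4.6}$$

## 5 Equality of the two stiffnesses

Call a sequence $q\to0$ *regular* if $\rho_{\rm hy}(q)$ and $\rho_{\rm hy}(q/2)$ have a common limit $\rho$. In sections 5.1–5.3 we take a regular sequence along which (4.1) holds, and prove that $E[\mathbf e]=\rho/2$.

### 5.1 Small twists

By (3.8), $\rho_{\rm hy}(\kappa q)\to\rho$ for every positive $\kappa\in\frac12\mathbb Z$. For real periodic functions $\varphi,\psi$, equation (2.5) then gives, at $s=s'=0$,

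$$\partial_s\partial_{s'}\Phi\big[\lambda\hat x+\lambda(s\varphi+s'\psi)\hat y\big]=m\lambda\,\overline{\varphi\psi}-Q_\lambda(\varphi,\psi),\qquad Q_\lambda(\varphi,\psi)=\sum_{\kappa\in\frac12\mathbb Z}\frac{m\lambda\rho\kappa^2}{m\lambda+\rho\kappa^2}\,\hat\varphi_\kappa\hat\psi_{-\kappa}.\tag{5.1}$$

This holds first for trigonometric polynomials. Cauchy's estimates extend it to continuous functions. It also holds with $\hat z$ in place of $\hat y$. For Lipschitz functions, $Q_\lambda(\varphi,\psi)\to\rho\,\overline{\varphi'\psi'}$ as $\lambda\to\infty$.

The profiles $\mathbf n_\zeta=(\cos\zeta\varphi,\sin\zeta\varphi,0)$ lie in $\mathcal D$ for $|\zeta|<1/\|\varphi\|_\infty$. The first derivative of $\Phi$ at $\lambda\hat x$ in the direction $\mathbf u$ is $m\,\overline{u^x}$. Hence

$$E_\lambda[\mathbf n_\zeta]=\tfrac12\zeta^2Q_\lambda(\varphi,\varphi)+O(\zeta^3).$$

By (4.5) and Carathéodory's coefficient inequality, the coefficient of $\zeta^n$ is at most $C\|\varphi\|_\infty^{n-2}\,\overline{\varphi'^2}$ in modulus, uniformly in $\lambda$. For $\|\varphi\|_\infty\le\frac12$ we obtain

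$$E[(\cos\varphi,\sin\varphi,0)]=\Big(\frac\rho2+O(\|\varphi\|_\infty)\Big)\overline{\varphi'^2}.\tag{5.2}$$

### 5.2 Cutting a profile

Equation (5.1) says that, for large $\lambda$, separated regions do not interact in linear response. We now remove the restriction to linear response. The idea resembles Newman's theorem that uncorrelated associated variables are independent [15].

**Lemma 7.** *Let the real Lipschitz unit profile $\mathbf n$ lie within distance $\frac1{10}$ of a unit vector $\mathbf p$, and equal $\mathbf p$ outside two disjoint closed arcs $A_1,A_2$. Let $\mathbf n_i$ equal $\mathbf n$ on $A_i$ and $\mathbf p$ elsewhere. Then*

$$E[\mathbf n]=E[\mathbf n_1]+E[\mathbf n_2].\tag{5.3}$$

*Proof.* Rotate $\mathbf p$ to $\hat x$. The function $\Psi(v)=\Phi[\lambda(1+v^x,v^y,iv^z)]$ inherits (2.11). Choose smooth functions $0\le\varphi_i\le1$ with disjoint supports and $\varphi_i=1$ on $A_i$. Put

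$$w_i=\varphi_i\hat z,\qquad c(v)=-\partial_{w_1}\partial_{w_2}\Psi(v).$$

Let $v_i$ be real profiles supported in $A_i$, with $|v_i|\le\frac14$. The four fields $w_i\pm v_i$ are positive. So $-\partial_{w_1\pm v_1}\partial_{w_2\pm v_2}\Psi\ge0$ for all choices of sign, which gives

$$|\partial_{v_1}\partial_{v_2}\Psi|\le c .$$

Next, $4\partial_{w_i}\partial_{v_i}=\partial^2_{w_i+v_i}-\partial^2_{w_i-v_i}$, so (2.11) gives $|\partial_{v_i}c|\le16c$. Hence $c(s_1v_1+s_2v_2)\le e^{32}c(0)$ for $0\le s_1,s_2\le1$. Integrating over this square,

$$|\Psi(v_1+v_2)-\Psi(v_1)-\Psi(v_2)+\Psi(0)|\le e^{32}c(0)=-e^{32}Q_\lambda(\varphi_1,\varphi_2).\tag{5.4}$$

As $\lambda\to\infty$, the right side tends to a multiple of $\overline{\varphi_1'\varphi_2'}=0$.

Apply this to the family

$$\mathbf n_\zeta=\Big(\sqrt{1-(n^y)^2-\zeta^2(n^z)^2},\ n^y,\ \zeta n^z\Big),\qquad|\zeta|<2 .$$

For small imaginary $\zeta$ this profile has the form required in (5.4), so it satisfies (5.3). By Lemma 6 all three terms of (5.3) are analytic in $\zeta$. The identity therefore holds at $\zeta=1$. ∎

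### 5.3 The spiral

Consider the conical spiral

$$\mathbf e_\alpha(r)=(\cos\alpha,\ \sin\alpha\cos r,\ \sin\alpha\sin r),$$

at first with $0<\alpha<\frac1{20}$. For a large integer $J$, let $r_i=2\pi i/J$ and $\mathbf p_i=\mathbf e_\alpha(r_i)$. Let the polygon $\mathbf n$ rest at $\mathbf p_i$ for $|r-r_i|\le J^{-2}$, and follow the shortest great-circle arc at constant speed in between. Any two of its values are within distance $\frac1{10}$.

Cut $\mathbf n$ at $r=0$ and $r=\pm2\pi$, using Lemma 7. Apply the symmetry $n^z\to-n^z$ to the piece on $r<0$, and join the pieces again. This shows that $\mathbf n(r)$ and the profile $\mathbf n(|r|)$, $|r|\le2\pi$, have the same energy.

The latter profile takes the same value at $r_i$ and $-r_i$. So it can be cut successively at $\pm r_1,\pm r_2,\dots,\pm r_{J-1}$. This produces $J$ profiles, each of which runs from some $\mathbf p_{i+1}$ to $\mathbf p_i$ and back along one great circle. After a rotation, (5.2) applies to each, with an angle $O(1/J)$. Thus

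$$E[\mathbf n]=\Big(\frac\rho2+O(1/J)\Big)\overline{|\mathbf n'|^2}.$$

As $J\to\infty$, $\mathbf n\to\mathbf e_\alpha$ uniformly and $\mathbf n'\to\mathbf e_\alpha'$ in $L^2$. Lemma 5 gives

$$E[\mathbf e_\alpha]=\tfrac12\rho\sin^2\alpha.\tag{5.5}$$

The profile $\mathbf e_\alpha$ lies in $\mathcal D$ throughout the strip $|\operatorname{Re}\alpha|<\pi/2$. Lemma 6 extends (5.5) to this strip, and Lemma 5 extends it to $\alpha=\pi/2$. Hence $E[\mathbf e]=\rho/2$.

### 5.4 Proof of (b) and (c)

Let $\mathcal S$ be a set of wave numbers, accumulating at 0, along which $\rho_{\rm hy}(q/2)-\rho_{\rm hy}(q)\to0$. We claim that

$$\lim_{\eta\downarrow0}\ \limsup_{q\to0,\ q\in\mathcal S}|\rho_{\rm th}(q,\eta)-\rho_{\rm hy}(q)|=0.\tag{5.6}$$

Suppose not. Then there are $\gamma>0$ and a sequence $q_n\to0$ in $\mathcal S$ for which one of the following holds:

- $\rho_{\rm th}(q_n,\eta)\ge\rho_{\rm hy}(q_n)+\gamma$ for some fixed $\eta$;
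- $\rho_{\rm th}(q_n,\eta_n)\le\rho_{\rm hy}(q_n)-\gamma$ for some $\eta_n\to0$.

In the second case the same bound holds eventually for each fixed $\eta$, because $\rho_{\rm th}$ is nonincreasing in $\eta$. Extract a regular subsequence on which (4.1) holds. Either case then contradicts (4.6) and $E[\mathbf e]=\rho/2$. This proves (5.6).

If $\rho_{\rm hy}$ converges, take for $\mathcal S$ the set of all wave numbers. This gives the forward implication in (2.6).

For the converse, assume the right side of (2.6). By (5.6), every regular sequence has the limit $\rho$. By (3.8),

$$\rho_{\rm hy}(k/2)\ge\rho_{\rm hy}(k)-o(1).\tag{5.7}$$

If $k_n$ realizes $\limsup_{k\to0}\rho_{\rm hy}$, then (5.7) shows that $k_n$ is regular. If $k_n$ realizes $\liminf_{k\to0}\rho_{\rm hy}$, then (5.7) shows that $2k_n$ is regular, with that lower limit as its limit. So both limits equal $\rho$, which proves (b).

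Finally let $\Delta_i=\rho_{\rm hy}(k_{i+1})-\rho_{\rm hy}(k_i)$. The partial sums of the $\Delta_i$ are bounded, and their negative parts tend to zero by (5.7). Hence $M^{-1}\sum_{i\le M}|\Delta_i|\to0$, and $\Delta_i\to0$ along a set of indices of density one. Apply (5.6) to this set. The remaining terms of (2.7) are bounded, by (4.6) and Lemma 5. This proves (c). ∎

## 6 Response to a gauge field

A third role of the stiffness considered in [4] is that of a London coefficient. Give the bonds the spin-dependent phases $e^{i\sigma A/2}$, where $A$ is the lattice gradient of $\varphi\cos kj_1$, and keep the field $h\hat x$. This is equivalent to rotating the field about $\hat z$ through that angle. To second order the free energy per site rises by $\frac14\Pi(k,h)\varphi^2$. The longitudinal kernel is therefore $\Pi/(2-2\cos k)$, and (3.5) and (3.6) give

$$\frac{\Pi(k,\lambda k^2)}{2-2\cos k}=\frac{m\lambda\,\rho_{\rm hy}(k)}{m\lambda+\rho_{\rm hy}(k)}+o(1).\tag{6.1}$$

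For small $\lambda$ the order parameter follows the gauge field and the response vanishes. For large $\lambda$ the order parameter is pinned, and the response is the same stiffness as in the theorem.

## 7 Discussion

Assuming only Néel order, we have shown that:

- a single Goldstone mode accounts for the transverse susceptibility when $h$ is of order $k^2$;
- its stiffness is bounded and cannot vanish like a power of $k$;
- the same stiffness gives the cost of a full spiral, in the sense of (2.6) and (2.7), and the pinned response to a gauge field.

The rigid rotation and the gradient expansion, which are inputs in [4], thus become the proved statements (3.3) and (5.5). The particle–hole transformation on one spin species carries the results to the half-filled attractive model, where they give the Josephson relation.

Some questions remain open. We have not proved that the common limit in (2.6) exists, nor that it is strictly positive. The order of limits also matters to our proof. The ratio $h/k^2$ may be taken small or large only after $k\to0$, and the tolerance $\eta$ is removed after $q\to0$. The formal derivation in [4] removes the field first, and we have not justified that interchange.

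## Appendix A

Here we prove Lemma 1, together with two facts needed in Appendix B. We combine the indefinite-metric method of [16] with a contraction of Asano–Lieb–Sokal type [17].

For a real function $f$ on the lattice, put

$$N^+(f)=\sum_{j,l}f_jf_l(-1)^lc^\dagger_{j\uparrow}c_{l\downarrow},\qquad N^-(f)=N^+(f)^\dagger .$$

These operators have square zero, and $N^\pm(\delta_j)=N_j^\pm$. With $\nu_j=2s_j^z$ we have

$$\mathcal H=\mathcal K-\frac U2\sum_j\nu_j^2+\text{const},\qquad\nu_j^2=N_j^+N_j^-+N_j^-N_j^+.\tag{A.1}$$

**Free traces.** On the one-particle space let $\Sigma=(-1)^j\sigma^x$. To an operator $c^\dagger\mathsf Xc$ associate the hermitian matrix $\Sigma\mathsf X+\mathsf X^\dagger\Sigma$.

- For real multiples of $\mathcal K$ and of $\nu_j$, this matrix is zero.
- For $\sum_j\mathbf b_j\cdot\mathbf N_j$, it is $\operatorname{Re}b_j^x-\sigma^z\operatorname{Im}b_j^y+\sigma^y\operatorname{Im}b_j^z$ at site $j$, which is positive definite in $\mathcal D$.
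- For $aN^\pm(f)$, it is $2\operatorname{Re}a$ times a positive semidefinite matrix.

The exponential of each such $\mathsf X$, with $\operatorname{Re}a\ge0$, does not decrease the quadratic form $\Sigma$. If a product $\mathsf M$ of such exponentials contains a field in $\mathcal D$, then $\mathsf M^\dagger\Sigma\mathsf M>\Sigma$. So $-1$ is not an eigenvalue of $\mathsf M$, and

$$\operatorname{tr}\prod_ie^{c^\dagger\mathsf X_ic}=\det(1+\mathsf M)\ne0.\tag{A.2}$$

**The interaction.** Write $A(\tau)=e^{\tau\mathcal H[\mathbf b]}Ae^{-\tau\mathcal H[\mathbf b]}$. We claim that

$$\operatorname{tr}\Big[e^{-\beta\mathcal H[\mathbf b]}\prod_{i=1}^n\big(1+a_iY_i(\tau_i)\big)\Big]\ne0\tag{A.3}$$

for $\mathbf b\in\mathcal D$, $\operatorname{Re}a_i>0$ and $\beta\ge\tau_1\ge\dots\ge\tau_n\ge0$, where each $Y_i$ is some $N^\pm(f)$.

Use the Trotter formula between the insertions, with interaction factors $1+\varepsilon N_j^\pm N_j^\mp$, $\varepsilon>0$. Temporarily replace each such factor by $(1+aN_j^\pm)(1+a'N_j^\mp)$, with its own variables. By (A.2), the trace is nonzero when all these variables have nonnegative real part.

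As a function of one pair the trace is $p_0+p_1a+p_2a'+p_3aa'$, with $p_0\ne0$. If $p_3\ne0$, both roots on the diagonal $a=a'$ have negative real part. Their product $p_0/p_3$ is then not a negative number. In either case $p_0+\varepsilon p_3\ne0$. We may therefore restore the interaction factors one at a time.

The Trotter limit is an entire function of $\mathbf b$ and the $a_i$, and is positive at $\mathbf b=0$, $a_i=0$. Hurwitz's theorem now gives (A.3).

**Parts (i) and (ii).** One further insertion multiplies (A.3) by a factor $1+ar$ that is nonzero for $\operatorname{Re}a>0$. Hence $\operatorname{Re}r\ge0$. In particular $\operatorname{Re}\langle N_j^\pm\rangle\ge0$, and rotations about $\hat x$ give (i).

The fields $h(1,\theta\zeta_j,0)$ lie in $\mathcal D$ for $|\theta|<2$. An analytic function with nonnegative real part on this disc satisfies $|f(1)|\le3|f(0)|$. This gives (ii).

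Apply the same estimate to each successive factor $1+r$. It shows that a time-ordered average of $n$ operators $1+N^\pm(f)$ is at most $3^n$ times its modulus at $\theta=0$. There the hamiltonian is hermitian, and Hölder's inequality bounds the average by the product of the norms.

Let $\mathcal A(S)$ be the unital algebra generated by the $N^\pm(f)$ with $f$ supported in a finite set $S$. It has a finite basis consisting of products of operators $1+N^\pm(f)$. For the fields of (ii), ordered times and $A_i\in\mathcal A(S)$, we conclude that

$$|\langle A_1(\tau_1)\cdots A_n(\tau_n)\rangle|\le C_{|S|,n}\prod_i\|A_i\|,\tag{A.4}$$

uniformly in $h$, $\beta$ and $L$.

**Part (iii).** For imaginary $\zeta_j$ the field term is $\sum_j(z_jN_j^++z_j'N_j^-)$ with $z_j,z_j'>0$, so all matrices are real. Let $u=\langle N_j^+\rangle$ and $v=\langle N_l^-\rangle$, and let $R$ be the average of the product in either order.

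A rotation about $\hat z$ multiplies all coefficients of $N^\pm$ by $e^{\mp i\phi}$ without changing the trace. Taking $\phi$ just below $\pi/2$ in (A.3) gives

$$1+au+a'v+aa'R\ne0\qquad\text{for }\operatorname{Im}a>0>\operatorname{Im}a' .$$

Unless $v=R=0$, the root in $a'$ has imaginary part $(R-uv)\operatorname{Im}a/|v+aR|^2$. So $R\ge uv$. This is the Rayleigh inequality for stable polynomials [18].

**Positive weights.** For these same fields, $\varepsilon>0$ and arbitrary real $\phi_{ij}$,

$$\operatorname{tr}\prod_ie^{-\varepsilon(\mathcal K-\sum_j\mathbf b_j\cdot\mathbf N_j)}\,e^{\sum_j\phi_{ij}\nu_j}>0.\tag{A.5}$$

Indeed, the trace is real, and by (A.2) it never vanishes while $\phi$ and $\zeta$ are scaled to zero. At the end point it is positive.

## Appendix B

We prove Lemma 4 for imaginary $\zeta_j$. By Lemma 1(iii) it suffices to bound $\operatorname{av}_B\langle O_B\rangle$, where

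$$O_B=(N_B^x)^2+(N_B^y)^2\le\mathbf N_B^2 .$$

We shall represent $O_B$ approximately by a local random variable, so that Jensen's inequality can replace the Peierls–Bogoliubov inequality. Currents are written as time derivatives of diagonal operators, a device also used in [7]. We take $h\le1$. Constants may depend on $d$, $U$ and $\ell$, but not on $h$, $\zeta$ or $L$.

**Insertions.** An *insertion* is a linear combination, or integral, of time-ordered products $A_1(\tau_1)\cdots A_n(\tau_n)$. Its *weight* is the corresponding sum of the moduli of the coefficients times $\prod_i\|A_i\|$. Weights are submultiplicative under the time-ordered product $\mathcal T$. For a hermitian hamiltonian, Hölder's inequality bounds the average of an insertion by its weight.

**The auxiliary field.** Decouple the interaction (A.1) using independent Brownian motions $W_j(\tau)$. In (A.5), take $\phi_{ij}$ to be $\sqrt U$ times the increment of $W_j$ over the $i$-th time step. Weighting Wiener measure by this trace gives a probability measure, with expectation $\mathbb E$.

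Put $W(\psi)=\sum_j\int\psi_j\,dW_j$. In the Trotter limit, a shift of the Gaussian variables gives

$$\mathbb E\,e^{W(\psi)-\|\psi\|^2/2}=\Big\langle\mathcal T\exp\Big(\sqrt U\sum_j\int\psi_j(\tau)\nu_j(\tau)\,d\tau\Big)\Big\rangle.\tag{B.1}$$

Wick products of the $W(\psi)$ thus correspond to time-ordered products of the $\nu_j$. We use only inequalities between expectations of polynomials, and these survive the Trotter limit.

**The algebra.** Put

$$K_{jl}=c^\dagger_{j\uparrow}c_{l\uparrow}-(-1)^{j+l}c^\dagger_{l\downarrow}c_{j\downarrow}.$$

Then $K_{jj}=\nu_j=[N_j^+,N_j^-]$ and $\mathcal K=-\sum_{|j-l|=1}K_{jl}$. Moreover

$$[K_{jl},K_{j'l'}]=\delta_{lj'}K_{jl'}-\delta_{jl'}K_{j'l}.\tag{B.2}$$

For $j\ne l$,

$$K_{jl}=\big[N_j^+,\ N^-(\delta_j+\delta_l)-N_j^--N_l^-\big],\qquad K_{jl}^2=2N_j^+N_l^-.\tag{B.3}$$

In particular $K_{jl}\in\mathcal A(\{j,l\})$.

Let $\dot\nu_j=[\mathcal H,\nu_j]$. For neighbours $j$ and $l$,

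$$[\nu_l,\dot\nu_j]=-K_{jl}-K_{lj},\qquad[\nu_l,[\nu_l,\dot\nu_j]]=K_{jl}-K_{lj}.$$

Since $B$ is connected, (B.2) then generates every $K_{jl}$ with $j,l\in B$. By (B.3) and (A.1), $O_B$ is a real noncommutative polynomial in the $\nu_j$ and $\dot\nu_j$ with $j\in B$.

**The random variable.** Divide $[0,\beta]$ into intervals $I$ of length $\delta\le1$. A *cell* is a pair $c=(B,I)$. For each monomial $A_1\cdots A_n$ of $O_B$, choose smooth probability densities $\psi_1,\dots,\psi_n$ with disjoint supports inside $I$, in decreasing order of time. Use translates of the same densities in all cells. Replace the factor $A_i$ by

$$U^{-1/2}\int\psi_i\,dW_j\quad\text{if }A_i=\nu_j,\qquad-U^{-1/2}\int\psi_i'\,dW_j\quad\text{if }A_i=\dot\nu_j .$$

Call the resulting real random variable $X_c$.

The test functions in each monomial are orthogonal, so the monomial is a Wick product. By (B.1) and integration by parts, it corresponds to

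$$\int A_1(\tau_1)\cdots A_n(\tau_n)\prod_i\psi_i(\tau_i)\,d\tau_i ,$$

up to an insertion of weight $Ch$ that comes from the field term in $[\mathcal H[\mathbf b],\nu_j]$.

Now move all $\tau_i$ linearly to a common time $\tau\in I$, and average over $\tau$. This preserves their order. The change is an integral of products in which one $A_i$ is replaced by $[\mathcal H[\mathbf b],A_i]$, and it has weight at most $C\delta$. Hence $X_c$ corresponds to

$$\bar O_c+e_c,\qquad\bar O_c=\frac1\delta\int_IO_B(\tau)\,d\tau,\qquad\operatorname{weight}(e_c)\le C(\delta+h).\tag{B.4}$$

By Wick's theorem, $X_c^2$ corresponds to an insertion of weight at most $C_\delta$.

Each product here has a bounded number of factors, all in $\mathcal A(S)$, where $S$ is the set of sites within distance 2 of $B$. So (A.4) gives

$$|\mathbb EX_c-\langle O_B\rangle|\le C(\delta+h),\qquad\mathbb EX_c^2\le C_\delta.\tag{B.5}$$

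The correspondence remains valid for products over distinct cells, for two reasons. First, test functions of different cells are orthogonal, so no new Wick contractions arise. Second, cells in the same time interval have disjoint sets $S$. Their operators therefore commute, and no contact terms arise when we integrate by parts or move the times.

**The two bounds.** For real $x$ we have $\ln(1+x+x^2)\ge x-x^2$, since the derivative of the difference has the sign of $x$. Let $n_c=\beta V/[\delta(\ell+4)^d]$ be the number of cells. For $0<s<1$, Jensen's inequality and (B.5) give

$$\Xi:=\ln\mathbb E\prod_c(1+sX_c+s^2X_c^2)\ \ge\ sn_c\big[\operatorname{av}_B\langle O_B\rangle-C(\delta+h)-C_\delta s\big].\tag{B.6}$$

For an upper bound, convert the product into insertions using (B.4). Then expand $\mathcal H[\mathbf b]$ in a Dyson series about the hermitian operator $\mathcal H'=\mathcal H-(s/\delta)\sum_BO_B$.

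Under $\mathcal T$, this multiplies the factor of each cell by $e^{-s\bar O_c}$, which cancels its term $s\bar O_c$. The resulting factor has weight at most $1+Cs(\delta+h)+C_\delta s^2$. The field contributes a factor of weight at most $e^{Ch\beta V}$. Lemma 1(ii), integrated along the ray from 0 to $\mathbf b$, gives $Z[\mathbf b]\ge Z[0]e^{-Ch\beta V}$. Therefore

$$\Xi\le\ln\frac{\operatorname{tr}e^{-\beta\mathcal H'}}{Z[0]}+Ch\beta V+sn_c\big[C(\delta+h)+C_\delta s\big].\tag{B.7}$$

Put $\xi=s/[\delta(\ell+4)^d]$. Then $\mathcal H'\ge\mathcal H-\xi\mathcal W$ and $sn_c=\xi\beta V$. Comparing (B.6) with (B.7) yields

$$\limsup_{L\to\infty}\sup_\zeta\operatorname{av}_B\langle O_B\rangle\le\frac{P_\ell(\xi)}\xi+\frac{Ch}\xi+C(\delta+h)+C_\delta s .$$

Let $h\to0$, then $s\to0$, and finally $\delta\to0$. This proves (2.13). ∎
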